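\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\field}{\mathbb{K}}
\newcommand{\skfield}{\mathbf{K}}
\newcommand{\mat}[1]{\field^{#1\times #1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Degree growth of noncommutative rational functions]{Noncommutative
rational functions, their degree growth and matrix identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
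A noncommutative rational function respects direct sums and similarities,
and on $n\times n$ matrices it is a rational function of the entries of
degree $O(n)$. We prove the converse over any infinite field: a function with
these symmetries which is rational of degree $o(n\log n)$ on $n\times n$
matrices is a noncommutative rational function. This fails for degree
$O(n\log n)$. The same criterion describes the tensor powers of the free skew
field. The main step is to show that the least degree of a polynomial identity
for $n\times n$ matrices in a fixed number $d\ge2$ of indeterminates has order
$n\log n$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Noncommutative rational functions are built from arithmetic operations, but
they are mostly used through their values on matrices of all sizes. The link
between the two points of view is the difference-differential calculus of
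Kaliuzhnyi-Verbovetskyi--Vinnikov \cite{KVV12}. Its key theorem
\cite[Theorem 4.8]{KVV12} says that a noncommutative rational expression $R$
satisfies
\begin{equation}\label{eq:triangle}
R\left(\begin{bmatrix}Z&W\\0&Z'\end{bmatrix}\right)=
\begin{bmatrix}R(Z)&\sum_j\Delta_j(R)(Z,Z')(W_j)\\0&R(Z')\end{bmatrix}.
\end{equation}
Here $\Delta_j(R)$ represents an element of $\skfield\otimes\skfield$, where
$\skfield$ is the free skew field, and such elements are determined by their
matrix values \cite[Theorem 4.2]{KVV12}. These are necessary conditions for
rationality. We ask when a function on matrices which has the symmetries
underlying \eqref{eq:triangle}, and is rational in the matrix entries for each
size separately, comes from $\skfield$.

The closest results known to us are the following.
\begin{itemize}
\item Kaliuzhnyi-Verbovetskyi--Vinnikov \cite[Theorem 6.1]{KVV14} settled the
polynomial analogue: a noncommutative function which is polynomial in the
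entries, with degree bounded independently of the size, is a noncommutative
polynomial. They also showed that a bound is needed.
\item The theorems of Sch\"utzenberger \cite{Sch} and Fliess \cite{Fl} recognize
rational power series by the rank of a Hankel matrix. Vol\v{c}i\v{c}
\cite{V17,V18} and Porat--Vinnikov \cite{PV} developed realizations around a
matrix point and determined domains of regularity. The characterization in
\cite{PV} starts from a finite-dimensional realization.
\item Klep--Vinnikov--Vol\v{c}i\v{c} \cite{KlVV} extended the calculus to the
skew field of multipartite rational functions, which contains
$\skfield^{\otimes\ell}$. These functions, like the hyporational series of Augat
\cite{Aug}, are rational for each size, but in general they do not come from
tensor powers of $\skfield$.
\end{itemize}

We give a necessary and sufficient condition which involves only the growth of
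the degrees, and we find the exact order of growth at which it breaks down
(Theorem \ref{thm:main}). The same is done for $\skfield^{\otimes\ell}$
(Theorem \ref{thm:tensor}).

The proof requires a new fact about polynomial identities. By
Amitsur--Levitzki \cite{AL}, the least degree of an identity for $n\times n$
matrices is $2n$, but the standard identity of this degree has $2n$
indeterminates. For two indeterminates there are computations in small sizes;
see Drensky--Kostadinov \cite{DK}. We know of no earlier lower bound which is
superlinear in $n$. We show that the true order is $n\log n$
(Theorem \ref{thm:pi}). Some such bound is unavoidable here, since identities of
degree $O(n)$ in a fixed number of indeterminates would produce a nonrational
function of degree $O(n)$, as in Example \ref{ex:sharp}.

\section{Levelwise rational functions}\label{s:levelwise}

Throughout, $\field$ is an infinite field of arbitrary characteristic. We use
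the notation of \cite{KVV12}: words $w$ in the letters $g_1,\ldots,g_d$ have
length $|w|$, and $z^w$, $Z^w$ are the corresponding products. The skew field of
noncommutative rational functions in $z_1,\ldots,z_d$ is $\skfield$. The domain
of $\mathfrak r\in\skfield$ is the union of the domains of the $1\times1$
matrix-valued expressions which represent it. Matrix units are denoted by
$E_{\alpha\beta}$, and \emph{generic} matrices have independent commuting
indeterminates as entries.

Let $\varphi$ be a matrix of rational functions of commuting variables, with
least common denominator $q$. We let $\deg\varphi$ be the largest among the
degrees of $q$ and of the entries of $q\varphi$. We call $\varphi$
\emph{regular} at the points where $q\ne0$.

\begin{dfn}\label{dfn:levelwise}
Let $\Omega=\coprod_n\Omega_n$ be nonempty, with $\Omega_n$ a Zariski open,
possibly empty, subset of $(\mat n)^d$. A function $f$ on $\Omega$ is a
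\emph{levelwise rational noncommutative function} if:
\begin{enumerate}
\item[(a)] on each nonempty $\Omega_n$ it is given by an $n\times n$ matrix $f_n$
of rational functions of the entries, regular on $\Omega_n$;
\item[(b)] for $Z\in\Omega_n$ and invertible $S\in\mat n$, we have
$SZS^{-1}\in\Omega_n$ and $f(SZS^{-1})=Sf(Z)S^{-1}$;
\item[(c)] for $Z\in\Omega$, all the amplifications
$Z^{\oplus m}=Z\oplus\cdots\oplus Z$ lie in $\Omega$, and
$f(Z\oplus Z')=f(Z)\oplus f(Z')$ whenever $Z,Z',Z\oplus Z'\in\Omega$.
\end{enumerate}
\end{dfn}

A rational expression on its domain is an example. Notice that $\Omega$ need not
contain a scalar point and need not be closed under all direct sums. Estimates
for $\deg f_n$ refer to the sizes $n$ with $\Omega_n\neq\emptyset$.

\begin{thm}\label{thm:main}
For a levelwise rational noncommutative function $f$ on $\Omega$, the following
are equivalent:
\begin{enumerate}
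\item there is $\mathfrak r\in\skfield$ with $\Omega\subseteq\dom\mathfrak r$ and
$f=\mathfrak r$ on $\Omega$;
\item $\deg f_n=O(n)$;
\item $\deg f_n=o(n\log n)$.
\end{enumerate}
For every $d\ge2$ there is such a function, polynomial for each size, which has
$\deg f_n\le 2n(1+\log_2n)$ and does not satisfy {\rm(1)}.
\end{thm}

Let $\delta_d(n)$ be the least degree of a nonzero polynomial in
$\field\langle z_1,\ldots,z_d\rangle$ which vanishes on $(\mat n)^d$.

\begin{thm}\label{thm:pi}
There is an absolute constant $c>0$ such that, for all $d\ge2$ and $n\ge1$,
$$c\,n(1+\log_dn)\le\delta_d(n)\le2n\lceil\log_d2n\rceil .$$
\end{thm}

The upper bound is an easy consequence of \cite{AL}; the lower bound is what is
new. We prove Theorem \ref{thm:pi} in Section \ref{s:pi}, apply it to power
series in Section \ref{s:series}, and prove Theorem \ref{thm:main} in Section
\ref{s:general}.

One construction will be used repeatedly. For $w=g_{i_1}\cdots g_{i_k}$, the
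\emph{chain} $\Gamma(w)$ is the tuple of $(k+1)\times(k+1)$ matrices
$\Gamma(w)_j=\sum_{h\colon i_h=j}E_{h,h+1}$. The upper right entry of
$\Gamma(w)^{v}$ is $1$ for $v=w$ and $0$ otherwise.

\section{Matrix identities in few indeterminates}\label{s:pi}

We read monomials in matrix entries as paths in a graph, as in Swan \cite{Swan}.
To evaluate a polynomial on small matrices, we make each vertex serve many steps
of a path. We first set aside the most frequently visited vertices. What remains
is a collection of fairly short paths, which can be overlaid on cycles. The one
deep result that we quote is the following form of the Nagata--Higman theorem.

\begin{thm}[Razmyslov \cite{Raz} in characteristic zero, Domokos \cite{Dom} in
positive characteristic]\label{thm:nil}
There is an absolute integer $\kappa\ge1$ such that, for every $b\ge1$, the ideal
of $\field\langle z_1,z_2\rangle$ generated by the $b$-th powers of all
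polynomials without constant term contains every monomial of degree at least
$(2b)^\kappa$.
\end{thm}

\subsection{Polynomials in Markov parameters}
Let $\cI,\cJ$ be finite sets. A \emph{system} of dimension $n\ge0$ is a triple
$\Sigma=(B,Y,C)$ with $B\in\field^{\cI\times n}$, $Y\in(\mat n)^d$ and
$C\in\field^{n\times\cJ}$. Its \emph{Markov parameters} are $(BY^wC)_{ij}$. They
add under direct sums of systems.

Let $\cS$ be the space of finitely supported arrays indexed by the triples
$(i,w,j)$, with standard basis $\epsilon_{iwj}$. A chain realizes any multiple of
$\epsilon_{iwj}$ in dimension $|w|+1$. Hence every element of $\cS$ is the array
of Markov parameters of a system.

Let $\cP(\cI,\cJ)$ be the ring of polynomials in commuting variables $m_{iwj}$.
These polynomials can be evaluated on arrays, and so on systems. For
$0\neq\Phi\in\cP(\cI,\cJ)$, let $\mu(\Phi)$ be the least dimension of a system
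with $\Phi(\Sigma)\ne0$. We give $m_{iwj}$ the \emph{weight} $|w|+1$. Rescaling
$B$, and then $(Y,C)$, shows that $\mu(\Phi)\le\mu(\Phi')$ for every nonzero
component $\Phi'$ of $\Phi$ which is homogeneous in degree and weight.

\begin{lem}\label{lem:cyclic}
Let $\rho\ge1$ and $\nu\ge\rho d^\rho$. Let $\Psi$ be a nonzero polynomial in
$\nu$ arguments from $(\field^d)^{\otimes\rho}$, and possibly in other variables,
which is additive and homogeneous in each of the $\nu$ arguments. Then there are
$\rho$ distinct arguments and vectors $\xi_1,\ldots,\xi_\rho\in\field^d$ such that
$\Psi$ remains nonzero when these arguments are replaced by
$$\xi_s\otimes\xi_{s+1}\otimes\cdots\otimes\xi_{s+\rho-1},\qquad s=1,\ldots,\rho,$$
the subscripts being read modulo $\rho$.
\end{lem}

\begin{proof}
Take $d^\rho$ families $\xi^\alpha=(\xi^\alpha_1,\ldots,\xi^\alpha_\rho)$ of generic
vectors. We assign the arguments to families one at a time. If the family
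$\alpha$ has so far received $k_\alpha<\rho$ arguments, then the next argument
assigned to it is replaced by
$$\zeta_\alpha=\xi^\alpha_{k_\alpha+1}\otimes\cdots\otimes\xi^\alpha_{k_\alpha+\rho}.$$
The $d^\rho$ tensors $\zeta_\alpha$ can be specialized to the standard basis, so
they form a basis over the field $\field(\xi)$. A nonzero polynomial which is
additive and homogeneous in an argument cannot vanish at all the elements of a
basis. Thus at each step some choice of $\alpha$ keeps the polynomial nonzero.
After at most $(\rho-1)d^\rho+1$ steps, one family has received $\rho$ arguments.
It remains to specialize the generic vectors in $\field^d$.
\end{proof}

\begin{prop}\label{prop:compress}
Let $r,L\ge1$ be integers. Suppose that $0\ne\Phi\in\cP(\cI,\cJ)$ has degree at
most $D$ and weight at most $M$, and involves only words of length less than $L$.
Then
\begin{equation}\label{eq:compress}
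\mu(\Phi)\le D+M/r+rd^rL^2 .
\end{equation}
\end{prop}

\begin{proof}
We use induction on $D+M$, for all $\cI$ and $\cJ$ at once. We may assume that
$\Phi$ is homogeneous of degree $D$ and weight $M$. Entries of arrays at words of
length at least $L$ are ignored.

The \emph{spread} of a monomial is the sum of $|w|^2$ over its factors $m_{iwj}$,
counted with multiplicity. Let $\sigma$ be the largest spread in $\Phi$, and let
$\Phi^0$ be the sum of the terms of spread $\sigma$. Fix a monomial of $\Phi^0$.

Suppose that for each $k\ge1$ this monomial has fewer than $rd^r$ distinct
variables with $|w|=k$. Now $\Phi$ is nonzero at some array supported on the
variables of the monomial. A direct sum of chains realizes this array in
dimension at most $D+rd^r\sum_{k<L}k$, and \eqref{eq:compress} follows.

We may therefore assume that, for some $k\ge1$, the monomial has at least $rd^r$
distinct variables with $|w|=k$. Put $\rho=\min(k,r)$.

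\emph{Step 1: choosing a direction.} Let $\cS_k\subset\cS$ consist of the arrays
supported on words of length $k$. Let $\nu$ be the largest integer such that the
polynomial
$$\Phi^0(S+S_1+\cdots+S_\nu),\qquad S\in\cS,\quad S_1,\ldots,S_\nu\in\cS_k,$$
has a monomial involving each of $S_1,\ldots,S_\nu$. Then $rd^r\le\nu\le D$. Let
$\Psi$ be a nonzero component of this polynomial which is homogeneous of positive
degree in each of $S_1,\ldots,S_\nu$. It is additive in each of them. Indeed, if
we replace $S_1$ by $S_1+S_1'$, a term involving both $S_1$ and $S_1'$ would
contradict the maximality of $\nu$.

For each triple $(i,v,j)$ with $|v|=k-\rho$, the arrays $\epsilon_{i,uv,j}$ with
$|u|=\rho$ span a copy of $(\field^d)^{\otimes\rho}$. The space $\cS_k$ is the
direct sum of these copies. By additivity, we can restrict each of
$S_1,\ldots,S_\nu$ to one copy and keep $\Psi$ nonzero.

Apply Lemma \ref{lem:cyclic}. We get vectors $\xi_s$ and triples $(i_s,v_s,j_s)$,
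$s=1,\ldots,\rho$, with the following property. If $T_s$ is the tensor
$\xi_s\otimes\cdots\otimes\xi_{s+\rho-1}$ placed in the copy $(i_s,v_s,j_s)$, then
$\Phi^0(S+\sum_sc_sT_s)$ has a term divisible by $c_1\cdots c_\rho$. (The unused
arguments have been absorbed in $S$.) Hence we can choose $e\ge\rho$ and
$c_s\in\field$ so that, with $T=\sum_sc_sT_s$,
\begin{equation}\label{eq:top}
\text{the coefficient of $t^e$ in $\Phi^0(S+tT)$ is a nonzero polynomial in $S$.}
\end{equation}

\emph{Step 2: overlaying on a cycle.} With $s$ read modulo $\rho$, put
$$H_a=\sum_s(\xi_s)_aE_{s,s+1}\in\mat\rho\quad(a=1,\ldots,d),\qquad
B_0=\sum_sc_sE_{i_s,s}\in\field^{\cI\times\rho},$$
and
$$T(\tau)=\sum_{i,u,s}\tau^{|u|}(B_0H^u)_{is}\,\epsilon_{i,uv_s,j_s}.$$
The coefficient of $\tau^h$ is supported on words of length $h+k-\rho$. For
$|u|=\rho$ the matrix $H^u$ is diagonal, and its $s$-th diagonal entry is the
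$u$-th coordinate of $\xi_s\otimes\cdots\otimes\xi_{s+\rho-1}$. So the coefficient
of $\tau^\rho$ is $T$.

Let $\Theta(S)$ be the coefficient of $t^e\tau^{e\rho}$ in $\Phi(S+tT(\tau))$. We
claim that $\Theta\neq0$. A term of $\Theta$ arises by removing from a monomial of
$\Phi$ a collection of $e$ factors whose word lengths satisfy
$k_1+\cdots+k_e=ek$. We have $k_1^2+\cdots+k_e^2\ge ek^2$, with equality only if
all these lengths equal $k$. Therefore the part of $\Theta$ of spread
$\sigma-ek^2$ is exactly the polynomial in \eqref{eq:top}. This proves the claim.

\emph{Step 3: the induction.} Suppose first that $k\le r$. Then the words $v_s$
are empty, and $tT(\tau)$ is the array of Markov parameters of the
$\rho$-dimensional system $(tB_0,\tau H,\sum_sE_{s,j_s})$. Taking a direct sum, with
suitable $t,\tau\in\field$, gives $\mu(\Phi)\le\mu(\Theta)+\rho$. Since $\Theta$ has
degree $D-e\le D-\rho$, weight at most $M$, and words of length less than $L$, the
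induction hypothesis gives \eqref{eq:compress}.

Suppose now that $k>r$. Then $\rho=r$ and the words $v_s$ are nonempty. Put
$\cI'=\cI\sqcup(\{1,\ldots,d\}\times\{1,\ldots,r\})$. Consider an $n$-dimensional
system for $(\cI',\cJ)$, and split its first matrix into $B\in\field^{\cI\times n}$
and $G_1,\ldots,G_d\in\field^{r\times n}$. The system
$$\left(\begin{bmatrix}tB_0&B\end{bmatrix},\
\left(\begin{bmatrix}\tau H_a&G_a\\0&Y_a\end{bmatrix}\right)_{a=1}^d,\
\begin{bmatrix}0\\C\end{bmatrix}\right)$$
has dimension $n+r$. Its Markov parameters are expressed through those of the
given system as
$$m_{iwj}+t\sum_{w=ug_av}\ \sum_s\tau^{|u|}(B_0H^u)_{is}\,m_{(a,s),v,j}.$$
Substitute these expressions in $\Phi$, and let $\Phi'\in\cP(\cI',\cJ)$ be the
coefficient of $t^e\tau^{er}$. If we set $m_{(a,s),v,j}$ equal to $1$ when
$(g_av,j)=(v_s,j_s)$ and to $0$ otherwise, then $\Phi'$ becomes $\Theta$. Thus
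$\Phi'\ne0$, and $\mu(\Phi)\le\mu(\Phi')+r$. The polynomial $\Phi'$ has degree $D$,
weight $M-e(r+1)\le M-r^2$, and words of length less than $L$. The induction
hypothesis again gives \eqref{eq:compress}.
\end{proof}

\subsection{Polynomials of bounded load}
For a system $\Sigma$, let $\Sigma_t$ be obtained by multiplying the first rows of
$Y_1,\ldots,Y_d$ and $C$ by $t$. Thus $t$ counts the visits of a path to the first
vertex. We say that $\Phi$ has \emph{load at most $b$} if
$\deg_t\Phi(\Sigma_t)\le b$ for every system $\Sigma$.

\begin{lem}\label{lem:load}
Let $d=2$ and $b\ge1$. If $0\ne\Phi\in\cP(\cI,\cJ)$ has load at most $b$, then
$\deg\Phi\le b|\cI|$, and $\Phi$ involves only words of length less than
$(2b)^\kappa$.
\end{lem}

\begin{proof}
Fix $i\in\cI$. Let $\Phi_e$ be a nonzero component of $\Phi$ which is homogeneous of
degree $e\ge1$ in the variables with first index $i$. Rescaling the $i$-th row of
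$B$ shows that $\Phi_e$ has load at most $b$. Choose $\Sigma$ with
$\Phi_e(\Sigma)\ne0$. The $i$-th row of $B$ is nonzero, and after a similarity it
is $(1,0,\ldots,0)$. All the Markov parameters of $\Sigma_t$ with first index $i$
are then divisible by $t$. So the nonzero polynomial $\Phi_e(\Sigma_t)$ is
divisible by $t^e$, and $e\le b$. This proves the first assertion.

Let $\cV$ be the set of $T\in\cS$ such that $\Phi(S+cT)=\Phi(S)$ for all $S\in\cS$
and $c\in\field$. It is a linear subspace. Fix $i,j$, words $u,v$, and a polynomial
$h\in\field\langle z_1,z_2\rangle$ without constant term. Let $T_k$ be the array
whose $(i,w,j)$ entries are the coefficients of $z^uh^kz^v$ and whose other
entries vanish. For large $k$ we have $T_k\in\cV$.

Form a system $\Sigma$ from the following weighted graph: a path spelling $u$ from
$i$ to the vertex $1$; one loop through the vertex $1$ for each term of $h$,
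spelling its word and weighted by its coefficient; and a path spelling $v$ from
the vertex $1$ to $j$. These pieces meet only at the vertex $1$. The Markov
parameters of $\Sigma_t$ are $\sum_kt^{k+1}T_k$. Rescaling $B$ and adding a system
which realizes $S$, we see that
\begin{equation}\label{eq:flower}
\deg_t\Phi\Big(S+c\sum_{k\ge0}t^{k+1}T_k\Big)\le b .
\end{equation}

If some $T_k$ is outside $\cV$, take the largest such $k$. The later terms in
\eqref{eq:flower} can be dropped. For some $S$ and some $e\ge1$, the coefficient of
$c^e$ in $\Phi(S+cT_k)$ is nonzero. It equals the coefficient of $c^et^{e(k+1)}$ in
\eqref{eq:flower}, so $k<b$. Consequently $T_b\in\cV$ for all $u,v,h$. By Theorem
\ref{thm:nil}, $\epsilon_{iwj}\in\cV$ whenever $|w|\ge(2b)^\kappa$. This means that
$\Phi$ does not involve $m_{iwj}$.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{thm:two}
There is an absolute constant $\Lambda$ with the following property. For $N\ge2$, a
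nonzero $p\in\field\langle z_1,z_2\rangle$ of degree at most $N$ is nonzero on some
pair of matrices of size at most $\Lambda N/\log N$.
\end{thm}

\begin{proof}
By rescaling, we may assume that $p$ is homogeneous. Consider the polynomials
$\beta p(X)\gamma$, where $X=(X_1,X_2)$ is a generic pair of any size, $\beta$ is a
generic row, and $\gamma$ is a generic column. Evaluation on a chain shows that
they are not all zero. To each monomial which occurs in one of them, attach the
sequence $(\lambda_1,\lambda_2,\ldots)$, where $\lambda_v$ is its degree in the
$v$-th rows of $X_1,X_2,\gamma$. The sum of this sequence is at most $N+1$, and the
set of such sequences is invariant under permutations. So there is a
lexicographically largest sequence $\lambda$, and it is nonincreasing.

Put $a(b)=\#\{v\colon\lambda_v>b\}$ and $b_0=\lfloor N^{1/(4\kappa)}\rfloor$. We have
$$\sum_{b=1}^{b_0}a(b)\le N+1,\qquad\sum_{b=1}^{b_0}\frac1b\ge\frac{\log N}{4\kappa}.$$
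Hence there is $b$ with $1\le b\le b_0$ such that $a=a(b)$ satisfies
\begin{equation}\label{eq:gap}
ab\le4\kappa(N+1)/\log N,\qquad\lambda_{a+1}\le b .
\end{equation}

Separate the first $a$ indices, and write
$$X_k=\begin{bmatrix}H_k&G_k\\G'_k&Y_k\end{bmatrix},\quad
\beta=\begin{bmatrix}\beta'&\beta''\end{bmatrix},\quad
\gamma=\begin{bmatrix}\gamma'\\\gamma''\end{bmatrix},\quad
B=\begin{bmatrix}\beta''\\G_1\\G_2\end{bmatrix},\quad
C=\begin{bmatrix}\gamma''&G'_1&G'_2\end{bmatrix}.$$
Then $(B,Y,C)$ is a generic system with $|\cI|=|\cJ|=2a+1$. Multiplying out the
blocks expresses $\beta p(X)\gamma$ as a polynomial $P$ in $H,\beta',\gamma'$ and the
Markov parameters of this system. The polynomial $P$ does not depend on the size
of $Y$, and has weight at most $N+1$ in the Markov parameters.

For $v\le a$, grade $P$ by counting the entries of the $v$-th rows of
$H_1,H_2,\gamma'$, together with the variables $m_{iwj}$ for which $i$ is the $v$-th
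row of $G_1$ or $G_2$. Let $P_\lambda$ be the component of multidegree
$(\lambda_1,\ldots,\lambda_a)$. Its value on the generic system is the sum of those
terms of $\beta p(X)\gamma$ whose sequences begin with $\lambda_1,\ldots,\lambda_a$.
Thus $P_\lambda\ne0$. By the maximality of $\lambda$, each of these terms has degree
at most $\lambda_{a+1}\le b$ in the first rows of $Y_1,Y_2,C$.

Specializing $H,\beta',\gamma'$ in $P_\lambda$, we obtain a nonzero
$\Phi\in\cP(\cI,\cJ)$ of load at most $b$ and weight at most $N+1$. In size
$a+\mu(\Phi)$, a homogeneous component of $\beta p(X)\gamma$ is nonzero, and so $p$
does not vanish in this size. By Lemma \ref{lem:load} and Proposition
\ref{prop:compress},
$$a+\mu(\Phi)\le a+b(2a+1)+\frac{N+1}{r}+r2^r(2b)^{2\kappa}.$$
Take $r=\lceil\frac14\log_2N\rceil$. The last term is $O(N^{3/4}\log N)$. The other
terms are $O(N/\log N)$, by \eqref{eq:gap} and $b\le N^{1/4}$.
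\end{proof}

A polynomial which does not vanish in one size does not vanish in any larger
size. Also, for $d\ge2$, replacing $z_1,\ldots,z_d$ by distinct monomials of degree
$k=\lceil\log_2d\rceil$ in two indeterminates is injective and multiplies degrees
by $k$. We obtain the following.

\begin{cor}\label{cor:indep}
For every $d$ there is $\Lambda_d$ such that, if $N\ge2$ and
$n\ge\Lambda_dN/\log N$, the monomials $X^w$, $|w|\le N$, in a generic $d$-tuple of
$n\times n$ matrices are linearly independent over $\field$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:pi}]
Put $N=\delta_d(n)$. Then $N\ge2n$ by \cite{AL}. The substitution above and Theorem
\ref{thm:two} give $n<\Lambda kN/\log(kN)$. Thus $N\ge n\log n/(\Lambda k)$, where
$k\le2\log_2d$. These two estimates for $N$ imply the lower bound.

For the upper bound, substitute $2n$ distinct monomials of degree
$\lceil\log_d2n\rceil$ in the standard polynomial of degree $2n$. The result is
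nonzero, since its terms are distinct monomials, and it vanishes on $n\times n$
matrices by \cite{AL}.
\end{proof}

\section{Difference-differential operators and realizations}\label{s:series}

Let $F=\sum_wF_wz^w$ be a formal power series with scalar coefficients. For a
generic $n\times n$ tuple $X$, put $F_n(X)=\sum_wF_wX^w$. We call $F$
\emph{levelwise rational} if each $F_n$ is the expansion of a matrix of rational
functions regular at $0$. Its least common denominator $q_n$ is normalized by
$q_n(0)=1$.

Since $F_n(SXS^{-1})=SF_n(X)S^{-1}$, the polynomial $q_n$ is invariant under
similarities. Conjugating by block scalar matrices, we see that
\begin{equation}\label{eq:diag}
\text{on block triangular tuples, $q_n$ depends only on the diagonal blocks.}
\end{equation}

As in \cite[Section 4.5]{KVV12}, put
$$\Delta_jF(X,X')=\sum_{u,v}F_{ug_jv}\,X^u\otimes X'^{\,v}.$$
Formula \eqref{eq:triangle} holds for $F$ term by term. It shows that the entries
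of $\Delta_jF(X,X')$ are the coefficients of the entries of $W_j$ in the upper
right block. By \eqref{eq:diag}, for $X,X'$ of size $n$,
\begin{equation}\label{eq:den}
q_{2n}(X\oplus X')\,\Delta_jF(X,X')\ \text{ is a polynomial of degree at most }
\deg F_{2n}.
\end{equation}

\begin{lem}\label{lem:split}
Let $F$ be levelwise rational with $\deg F_n=o(n^2)$. For every $n$ there are scalar
polynomials $Q,Q'$ on $(\mat n)^d$, with $Q(0)=Q'(0)=1$, such that
$Q(X)Q'(X')\Delta_jF(X,X')$ is a polynomial of degree at most $\deg F_{2n}$ for
$j=1,\ldots,d$.
\end{lem}

\begin{proof}
By \eqref{eq:den}, it suffices to show that no irreducible factor $h(X,X')$ of the
least common denominator of $\Delta_1F,\ldots,\Delta_dF$ depends on both $X$ and
$X'$. Suppose that one does. Take $2r$ independent generic $n\times n$ tuples
$X^1,\ldots,X^r,X'^1,\ldots,X'^r$. Each $\Delta_jF(X^\alpha,X'^\beta)$ is a submatrix
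of $\Delta_jF(\bigoplus_\alpha X^\alpha,\bigoplus_\beta X'^\beta)$. Hence each
$h(X^\alpha,X'^\beta)$ divides the nonzero polynomial
$$q_{2rn}(X^1\oplus\cdots\oplus X^r\oplus X'^1\oplus\cdots\oplus X'^r).$$
These $r^2$ irreducible divisors involve different sets of variables, so no two
are proportional. Thus $r^2\le\deg F_{2rn}$, which is false for large $r$.
\end{proof}

Recall that $F$ is \emph{recognizable} if $F_w=CA^wB$ for some tuple $A$ of square
matrices, row $C$ and column $B$. This holds if and only if the Hankel matrix
$[F_{uv}]$ has finite rank. In a realization of least size, the rows $CA^u$ and the
columns $A^vB$ span the whole row and column spaces. See \cite{Sch,Fl} and
\cite[Chapter 2]{BR}.

\begin{thm}\label{thm:series}
A levelwise rational series with $\deg F_n=o(n\log n)$ is recognizable.
\end{thm}

\begin{proof}
Let $\mathcal H_N=[F_{uv}]_{|u|,|v|\le N}$, and put $n=\lceil\Lambda_dN/\log N\rceil$.
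Then $\deg F_{2n}=o(N)$, so $\deg F_{2n}<N-1$ for all large $N$. Fix such an $N$.

Take $Q$ from Lemma \ref{lem:split}, and write $Q=\sum_iQ_i$ with $Q_i$ homogeneous
of degree $i$ and $Q_0=1$. The power series $Q(X)\Delta_jF(X,X')$ has no terms of
degree $N-1$ in $X$. The monomials $X'^{\,v}$, $|v|\le N$, are independent by
Corollary \ref{cor:indep}. Therefore
$$\sum_{|u|\le N-1}F_{ug_jv}\,Q_{N-1-|u|}(X)X^u=0\qquad(|v|\le N).$$

Fix a word $u_0$ of length $N-1$. By Corollary \ref{cor:indep} again, there is a
$\field$-linear functional $\phi$ on matrix polynomials such that $\phi(X^{u_0})=1$
and $\phi(X^u)=0$ for the other words of length $N-1$. Applying it gives
$$F_{u_0g_jv}=-\sum_{|u|<N-1}\phi\big(Q_{N-1-|u|}(X)X^u\big)\,F_{ug_jv}
\qquad(|v|\le N).$$
The coefficients do not depend on $v$. Thus every row of $\mathcal H_N$ indexed by a
word of length $N$ is a combination of rows indexed by shorter words. The same
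argument with $Q'$ applies to the columns. Hence
$\rank\mathcal H_N=\rank\mathcal H_{N-1}$ for all large $N$, and the Hankel matrix has
finite rank.
\end{proof}

To control domains we use the backward shift argument of
Kaliuzhnyi-Verbovetskyi--Vinnikov \cite{KVV09}; see also Vol\v{c}i\v{c} \cite{V17}.
We include the version that we need.

\begin{lem}\label{lem:pencil}
Let $F_w=CA^wB$ be a realization of least size, and let $U\in(\mat n)^d$. If
$F_{n+m}$ is regular at $U\oplus0_m$ for every $m\ge0$, then
$I-\sum_jA_j\otimes U_j$ is invertible.
\end{lem}

\begin{proof}
Let $X$ be generic of size $n$, and put $L(X)=I-\sum_jA_j\otimes X_j$. By minimality,
the entries of $L(X)^{-1}$ are linear combinations of the entries of
$$(CA^u\otimes I)L(X)^{-1}(A^vB\otimes I)=\sum_wF_{uwv}X^w .$$
Consider the block bidiagonal tuple
$$t\,\Gamma(uv)\otimes I_n+\big(0_{n|u|}\oplus X\oplus0_{n|v|}\big),$$
with $t$ an indeterminate. The upper right block of the value of $F$ on it is
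$t^{|uv|}\sum_wF_{uwv}X^w$. By \eqref{eq:diag}, this block has the denominator
$q_{n+n|uv|}(X\oplus0)$, which does not vanish at $U$. Thus $L^{-1}$ is regular at
$U$, and $L(U)$ is invertible.
\end{proof}

\section{The rationality criterion}\label{s:general}

We pass to power series by treating the blocks of a matrix near a base point as new
indeterminates. This is the idea behind the realizations around a matrix point in
\cite{V18,PV}. We also use \cite[Theorem 6.1]{KVV14}: a function on all $d$-tuples of
square matrices over $\field$ which respects direct sums and similarities, and is
polynomial in the entries with degree bounded independently of the size, is a
noncommutative polynomial.

\subsection{Functions of one tuple}

\begin{proof}[Proof of the equivalences in Theorem \ref{thm:main}]
(1)$\Rightarrow$(2). Take an expression $R$ representing $\mathfrak r$. Its domain
contains tuples of every sufficiently large size \cite[Remark 2.3]{KVV09}. For
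these sizes, $f_n$ is the value of $R$ on generic matrices. The expression has a
linear representation $R=CL^{-1}B$, valid on $\dom R$, where $L$ is an affine
linear pencil of some size $m$ and $C,B$ are constant; see \cite{CR}. By Cramer's
rule, $\deg f_n\le mn$.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Fix $Y\in\Omega_s$. For a $ds^2$-tuple $U=(U_{j\alpha\beta})$ of
$n\times n$ matrices, define a $d$-tuple $\mathcal Z(U)$ of size $sn$ by
$$\mathcal Z(U)_j=Y_j\otimes I_n+\sum_{\alpha,\beta=1}^sE_{\alpha\beta}\otimes
U_{j\alpha\beta}.$$
Let $F_n(U)$ be the upper left $n\times n$ block of $f_{sn}(\mathcal Z(U))$. The tuple
$\mathcal Z(0)$ is similar to $Y^{\oplus n}$, so $F_n$ is regular at $0$. Moreover,
$\deg F_n\le\deg f_{sn}=o(n\log n)$.

Conjugating $U$ by $S$ conjugates $\mathcal Z(U)$ by $I_s\otimes S$, and
$\mathcal Z(U\oplus U')$ becomes $\mathcal Z(U)\oplus\mathcal Z(U')$ after a
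permutation of the basis. Hence the functions $F_n$ respect similarities and direct
sums on Zariski neighborhoods of $0$. So do their homogeneous Taylor components of
any fixed degree. By \cite[Theorem 6.1]{KVV14}, each of these components is a
noncommutative polynomial. The $F_n$ are therefore the evaluations of a single
levelwise rational series $F$ in $ds^2$ indeterminates. By Theorem
\ref{thm:series}, $F$ is recognizable. Take a realization $F_w=CA^wB$ of least size.

For a $d$-tuple $Z$, put
$$\mathcal U(Z)_{j\alpha\beta}=\delta_{\alpha\beta}Z_j-(Y_j)_{\alpha\beta}I,$$
where $\delta_{\alpha\beta}$ is the Kronecker symbol. Then
$\mathcal Z(\mathcal U(Z))=Z^{\oplus s}$. So for $Z\in\Omega_n$, the function $F_n$ is
regular at $\mathcal U(Z)$ and has the value $f(Z)$ there. Furthermore,
$\mathcal Z(\mathcal U(Y)\oplus0_m)$ is similar to $Y^{\oplus(s+m)}\in\Omega$. By Lemma
\ref{lem:pencil}, the expression
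$$R_Y=C\Big(I-\sum_{j,\alpha,\beta}A_{j\alpha\beta}
\big(\delta_{\alpha\beta}z_j-(Y_j)_{\alpha\beta}\big)\Big)^{-1}B$$
is defined at $Y$. By construction, $R_Y=f$ on $\Omega\cap\dom R_Y$.

It remains to compare the expressions obtained from two points $Y\in\Omega_s$ and
$Y'\in\Omega_{s'}$. In each size divisible by $ss'$, the sets $\Omega$, $\dom R_Y$
and $\dom R_{Y'}$ are nonempty and Zariski open. Thus $R_Y$ and $R_{Y'}$ define the
same rational matrix function in these sizes. Evaluating at $Z^{\oplus ss'}$ shows
that they agree at any $Z$ in their common domain. All the $R_Y$ therefore
represent one $\mathfrak r\in\skfield$, and it satisfies (1).
\end{proof}

The last assertion of Theorem \ref{thm:main} follows from the next example. Sums
of matrix identities were used for the analogous purpose in
\cite[Chapter 6]{KVV14}.

\begin{ex}\label{ex:sharp}
For $k\ge0$, let $h_k$ be the standard polynomial of degree $2^{k+1}$, evaluated at
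the $2^{k+1}$ monomials of degree $k+1$ in $z_1,z_2$. It is nonzero and homogeneous
of degree $N_k=(k+1)2^{k+1}$, and it vanishes on matrices of size at most $2^k$.
The sum
$$f=\sum_{k\ge0}h_k$$
has only finitely many nonzero terms in each size. It is a levelwise rational
noncommutative function on all tuples, with $\deg f_n\le2n(1+\log_2n)$.

By Corollary \ref{cor:indep}, $h_k$ does not vanish in some size $n_k=O(2^k)$. Since
the degrees $N_k$ are distinct, $\deg f_{n_k}\ge N_k$. So $\deg f_n$ is not $O(n)$,
and $f$ is not a noncommutative rational function.
\end{ex}

\subsection{Functions of several tuples}
Now let $\Omega$ be a nonempty set of $\ell$-tuples $(Z^{(1)},\ldots,Z^{(\ell)})$, whose
part $\Omega_{n_1,\ldots,n_\ell}$ of given sizes is Zariski open. Let $f$ be given on
each nonempty part by a rational function $f_{n_1,\ldots,n_\ell}$, regular there, with
values in $\mat{n_1}\otimes\cdots\otimes\mat{n_\ell}$. We call $f$ \emph{levelwise
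rational} if conditions (b) and (c) of Definition \ref{dfn:levelwise} hold in each
argument separately, with similarities and direct sums acting on the corresponding
tensor factor.

By \cite[Theorem 4.2 and Remark 4.3]{KVV12}, the equivalence classes of sums of
tensor products of rational expressions are the elements of
$\skfield^{\otimes\ell}$. The next theorem says which functions they are.

\begin{thm}\label{thm:tensor}
For a levelwise rational function $f$ of $\ell$ tuples, the following are
equivalent:
\begin{enumerate}
\item there is $\mathfrak R\in\skfield^{\otimes\ell}$ with
$\Omega\subseteq\dom\mathfrak R$ and $f=\mathfrak R$ on $\Omega$;
\item $\deg f_{n,\ldots,n}=O(n)$;
\item $\deg f_{n,\ldots,n}=o(n\log n)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1)$\Rightarrow$(2), apply the estimate for one tuple to each factor in a finite
sum of tensor products. Only (3)$\Rightarrow$(1) remains to be proved.

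Fix $Y=(Y^{(1)},\ldots,Y^{(\ell)})\in\Omega$, and amplify its components to a common
size $s$. Define $\mathcal Z^{(i)}$ and $\mathcal U^{(i)}$ as above, using the $i$-th
amplified component as the base point. Let $G(U^{(1)},\ldots,U^{(\ell)})$ be obtained
from
$$f\big(\mathcal Z^{(1)}(U^{(1)}),\ldots,\mathcal Z^{(\ell)}(U^{(\ell)})\big)$$
by taking the upper left block in each tensor factor.

Apply \cite[Theorem 6.1]{KVV14} to the multihomogeneous Taylor components of $G$, one
argument at a time. The coefficients obtained at each step are entries of values on
chains, so they inherit the hypotheses in the remaining arguments. Thus $G$ has an
expansion
$$G=\sum_{u_1,\ldots,u_\ell}G_{u_1,\ldots,u_\ell}\,
y^{u_1}\otimes\cdots\otimes y^{u_\ell}$$
in $ds^2$ indeterminates $y$. With one more indeterminate $y_0$, put
$$F=\sum_{u_1,\ldots,u_\ell}G_{u_1,\ldots,u_\ell}\,
y^{u_1}y_0y^{u_2}y_0\cdots y_0y^{u_\ell}.$$
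The entries of $F_n(U,U_0)$ are linear combinations of the entries of
$G(U,\ldots,U)$, with coefficients of degree $\ell-1$ in $U_0$. Hence $F$ is levelwise
rational, with $\deg F_n\le\deg f_{sn,\ldots,sn}+\ell-1$. By Theorem \ref{thm:series},
$$G_{u_1,\ldots,u_\ell}=CA^{u_1}A_0A^{u_2}A_0\cdots A_0A^{u_\ell}B$$
for suitable matrices.

Let $\cV_i$ be the span of the series
$\sum_{u_i}G_{u_1,\ldots,u_\ell}\,y^{u_i}$, in which all the words other than $u_i$ are
fixed. The last formula shows that $\cV_i$ is a finite-dimensional space of
recognizable series, and that $G\in\cV_1\otimes\cdots\otimes\cV_\ell$.

The value of such a spanning series at a generic tuple $X$ is, up to a power of $t$,
a block of $G$ evaluated at $X$ in the $i$-th argument and at the chains
$t\,\Gamma(u_j)$ in the others. The least common denominator $q$ of $G$ in these sizes
is invariant under similarities in each argument. As in \eqref{eq:diag}, it follows
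that $q(0,\ldots,X,\ldots,0)$ is a denominator of this block. It does not vanish at
$X=\mathcal U^{(i)}(Y^{(i)})\oplus0_m$, since the corresponding argument of $f$ is
obtained from $Y$ by amplifications and similarities.

Lemma \ref{lem:pencil} therefore applies to every element of $\cV_i$ at
$\mathcal U^{(i)}(Y^{(i)})$. Expand $G$ in bases of the spaces $\cV_i$, take minimal
realizations of the basis elements, and substitute $\mathcal U^{(i)}(z^{(i)})$ in the
$i$-th factor. We get a sum $R_Y$ of tensor products of rational expressions, with
$Y\in\dom R_Y$ and $R_Y=f$ on $\Omega\cap\dom R_Y$. As for one tuple, amplification
shows that all the $R_Y$ are equivalent. They represent the required $\mathfrak R$.
\end{proof}

In particular, a multipartite rational function in the sense of \cite{KlVV} belongs
to $\skfield^{\otimes\ell}$ if and only if its degree on $n\times n$ matrices is
$o(n\log n)$. One applies the theorem on the domain of any defining expression.

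\section{Conclusions}\label{s:conc}

Among the functions which respect direct sums and similarities and are rational for
each matrix size, those of degree $o(n\log n)$ are exactly the noncommutative
rational functions. Their degrees are then $O(n)$, so there is a gap between linear
growth and growth of order $n\log n$. The upper end of the gap is set by the matrix
identities in a fixed number of indeterminates, and Example \ref{ex:sharp} shows that
it cannot be raised. We have determined $\delta_d(n)$ only up to absolute constant
factors. We do not know whether $\delta_d(n)/(n\log_dn)$ has a limit.

\end{document}
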